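\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}

\begin{document}

\title[Positivity and the remainder in Weyl's law]
{Positivity and the remainder in Weyl's law on negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Jakobson, Polterovich and Toth
for the error term in Weyl's law on a compact surface of negative curvature,
and strengthen it to $\Omega(\sqrt{\ln\lambda/\ln\ln\lambda})$. To leading
order, the smoothed wave trace is a multiple of the Fourier transform of a
positive measure. This positivity, combined with the box principle, takes the
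place of the long-time trace formula and of all microlocal analysis.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Weyl's law}
Throughout the paper $X$ is a closed connected surface of area $A$, not
necessarily orientable, whose curvature $K$ is pinched between two negative
constants: $-K_1^2\le K\le -K_2^2$. Write $0=\lambda_0<\lambda_1\le\dots$ for
the spectrum of the Laplacian $\Delta$ on $X$, and put
\[
N(\lambda)=\#\{i:\sqrt{\lambda_i}\le\lambda\}
=\frac{A}{4\pi}\lambda^2+R(\lambda).
\]
B\'erard \cite{Be} proved that $R(\lambda)=O(\lambda/\ln\lambda)$. Our concern
is how large $R$ has to be. As usual, $R=\Omega(f)$ is the negation of $R=o(f)$
as $\lambda\to\infty$.

\subsection{Thermodynamic formalism}
Denote by $G^t$ the geodesic flow on the unit tangent bundle $SX$, by $E^u$
its unstable line bundle, and by
$\cH=\frac{d}{dt}\big|_{t=0}\ln\|dG^t|_{E^u}\|$ the Sinai--Ruelle--Bowen
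potential. The pressure of a continuous function $f$ on $SX$ is
\[
P(f)=\sup_\nu\Big(h_\nu+\int f\,d\nu\Big),
\]
where $\nu$ ranges over invariant probability measures and $h_\nu$ is the
entropy of $\nu$. The number $h=P(0)>0$ is the topological entropy. The
function $\cH$ is H\"older continuous, and $P(-\cH)=0$ by \cite{BR}.

By a {\it closed geodesic} we always mean a primitive oriented one. Such a
geodesic $\gamma$ has a length $L_\gamma$ and an expansion factor
$\mu_\gamma=\exp\int_\gamma\cH$, and
\begin{equation}\label{mu}
K_2L_\gamma\le\ln\mu_\gamma\le K_1L_\gamma .
\end{equation}
We shall use a theorem of Parry (\cite{Par}, \cite[Chapter 7]{PP}): if $f$ is
a positive H\"older function on $SX$, then
\begin{equation}\label{parry}
\sum_{L_\gamma\le t}L_\gamma\exp\Big(\int_\gamma f\Big)
\sim\frac{e^{P(f)t}}{P(f)},\qquad t\to\infty .
\end{equation}

\subsection{Main result}
\begin{theorem}\label{main}
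On every compact negatively curved surface,
\begin{equation}\label{bound}
R(\lambda)=\Omega\left(\sqrt{\frac{\ln\lambda}{\ln\ln\lambda}}\,\right).
\end{equation}
In particular, for every $\varepsilon>0$,
\begin{equation}\label{jpt}
R(\lambda)=\Omega\Big((\ln\lambda)^{\frac{P(-\cH/2)}{h}-\varepsilon}\Big).
\end{equation}
\end{theorem}

Estimate \eqref{jpt} is the main theorem of Jakobson, Polterovich and Toth
\cite{JPT}. It follows from \eqref{bound} because $P(-\cH/2)\le h/2$. Indeed,
for every invariant probability measure $\nu$,
\[
h_\nu-\frac12\int\cH\,d\nu
=\frac12h_\nu+\frac12\Big(h_\nu-\int\cH\,d\nu\Big)
\le\frac12P(0)+\frac12P(-\cH)=\frac h2 .
\]

In constant curvature, Randol \cite{Ra} and Hejhal \cite[section 17]{Hej}
obtained bounds of this kind from the Selberg zeta function, and \eqref{bound}
is the order reached by Hejhal. In variable curvature \eqref{bound} appears to
be new, and it improves the exponent in \eqref{jpt}. The reason is that
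$P(-\cH/2)=h/2$ forces the Liouville measure to have maximal entropy, which by
\cite{Kat} happens only in constant curvature.

\subsection{Positivity in place of a trace formula}
The proof in \cite{JPT} rests on an extension of the Duistermaat--Guillemin
formula \cite{DG} to times of order $\ln\lambda$; see \cite{Sch} for a related
formula in scattering theory. To establish it, the authors separate the closed
geodesics in phase space, microlocalize to shrinking neighborhoods of each of
them, and apply stationary phase several times with uniform control of the
errors. We do not prove or use any such formula. Instead we prove an
inequality. Set
\[
R^*(\Lambda)=1+\sup_{0\le\lambda\le\Lambda}|R(\lambda)| .
\]
Here and below, $c$ and $C$ stand for positive constants that depend only on
$X$ and may change from line to line.

\begin{prop}\label{key}
There is a constant $C_0$ with the following property. Let $T\ge2$, let
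$n\ge C_0T$, and let $\gamma_1,\dots,\gamma_n$ be any distinct closed geodesics
with lengths in $[T,2T]$. Then
\[
\sum_{j=1}^n\mu_{\gamma_j}^{-1/2}\le C\,R^*(e^{10n}).
\]
\end{prop}

The idea is as follows. The leading term of the Hadamard parametrix has a
positive amplitude. Hence the smoothed wave trace is essentially a constant
times $\lambda^{1/2}\widehat m(\lambda)$, where $m$ is a {\it positive} measure
on the line that records the lengths of geodesic loops. If $R$ is small, then
$\widehat m$ is small, and a positive measure with small Fourier transform
cannot concentrate near $n$ given points (Lemma \ref{box}). On the other hand,
the loops in a thin strip around $\gamma$ put mass at least
$c\sqrt{\delta/\mu_\gamma}$ on $[L_\gamma,L_\gamma+\delta]$
(Lemma \ref{mass}). All other loops only add to this mass, so we never have to
estimate them or to tell different geodesics apart.

Beyond textbook material we quote two results, both of which are also inputs
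to \cite{JPT}. One is \eqref{parry}. The other is the Hadamard parametrix on
the universal cover with B\'erard's bounds, stated in
section \ref{sec:hadamard}.

\begin{remark}
The combination of a smoothed wave trace, thermodynamic formalism and the box
principle is taken from \cite{JP} and \cite{JPT}, which build on \cite{Kar}.
Lemmas \ref{spectral} and \ref{kernel} are variants of estimates in
\cite[sections 2 and 3]{JP}, and we include their proofs. The use of positivity
to align only the largest terms of a trigonometric sum, ignoring the others,
is due to Soundararajan \cite[Lemma 3]{So1}; compare also the resonance method
\cite{So2}. Lemma \ref{box} adapts this idea to measures without atoms, by
means of a non-concentration trick familiar from geometric measure theory. The
unfolding in Lemma \ref{mass} is the classical one from the Selberg trace
formula.
\end{remark}

\section{Two auxiliary lemmas}

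\subsection{The smoothed wave trace and the remainder}
Fix $\chi\in C_0^\infty((\frac12,3))$ with $0\le\chi\le1$ and $\chi=1$ on
$[1,\frac52]$. For $T\ge2$ and $\lambda\ge1$ define
\begin{equation}\label{k}
k(\lambda,T)=\frac1T\sum_{i=0}^\infty
\int\chi(t/T)\,e^{i\lambda t}\cos(t\sqrt{\lambda_i})\,dt .
\end{equation}

\begin{lemma}\label{spectral}
We have $|k(\lambda,T)|\le C R^*(2\lambda)$.
\end{lemma}

\noindent{\bf Proof.}
Let $\rho(s)=\int\chi(t)e^{ist}dt$, and extend $N$ to an odd function on
$\reals\setminus\{0\}$. Then
\[
k(\lambda,T)=\frac12\int_\reals\rho(T(\lambda-\tau))\,dN(\tau)
=\frac12\int_\reals\rho'(s)\,N(\lambda-s/T)\,ds .
\]
Since $\chi$ vanishes near $0$, the Schwartz function $\rho'$ is orthogonal to
all polynomials. In the last integral we may therefore replace $N(\tau)$ by
$N(\tau)-\frac{A}{4\pi}\tau^2$, where $\tau=\lambda-s/T$. If
$\tau\in[0,2\lambda]$, this difference is at most $R^*(2\lambda)$ in absolute
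value. Otherwise $|\tau|\le2|\lambda-\tau|\le2|s|$, and the difference is
$O(1+s^2)$. Integrating against $|\rho'(s)|$ gives the lemma. \qed

\subsection{A box principle for positive measures}
We write $\widehat m(\lambda)=\int e^{i\lambda t}\,dm(t)$, and $|S|$ for the
Lebesgue measure of a set $S\subset\reals$.

\begin{lemma}\label{box}
Let $m$ be a finite positive measure on $\reals$, and let
$L_1,\dots,L_n\in\reals$. Suppose that, for some $a,b\ge0$,
\[
|\widehat m(\lambda)|\le a|\lambda|^{-1/2}+b|\lambda|^{-2/3}
\qquad\text{whenever }0<|\lambda|\le e^{9n}.
\]
Then there exists $\Lambda\ge e^n$ such that
\[
m\Big(\bigcup_{j=1}^n\,[L_j,L_j+\Lambda^{-1}]\Big)
\le C\big(a\Lambda^{-1/2}+b\Lambda^{-2/3}\big),
\]
with an absolute constant $C$.
\end{lemma}

\noindent{\bf Proof.}
Cut the unit circle into six equal arcs, and sort the numbers
$\lambda\in[0,e^{9n}]$ into $6^n$ classes according to the arcs containing
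$e^{i\lambda L_1},\dots,e^{i\lambda L_n}$. One class $S$ has
$|S|\ge6^{-n}e^{9n}$.

Choose an interval $I\subset[0,e^{9n}]$ that maximizes $|S\cap I|/|I|^{3/4}$.
It exists because this ratio is continuous in the endpoints and tends to $0$
with $|I|$. Put $\Lambda=|I|$ and $B=S\cap I$. Comparing $I$ with
$[0,e^{9n}]$, we find
\[
\Lambda^{1/4}\ge|B|\,\Lambda^{-3/4}\ge6^{-n}e^{9n/4}.
\]
Since $6^4<e^8$, this gives $\Lambda\ge e^n$. Comparing $I$ with its
subintervals, we find $|B\cap I'|\le(|I'|/\Lambda)^{3/4}|B|$ for every interval
$I'$. Hence, for $\lambda\in B$ and $\alpha\in\{\frac12,\frac23\}$, a dyadic
decomposition gives
\begin{equation}\label{energy}
\int_B\frac{d\lambda'}{|\lambda-\lambda'|^{\alpha}}
\le\sum_{l\ge0}(2^{-l-1}\Lambda)^{-\alpha}\,(2^{1-l})^{3/4}\,|B|
\le C\,|B|\,\Lambda^{-\alpha}.
\end{equation}

Let $U$ be the union of the intervals $[L_j,L_j+\Lambda^{-1}]$, and let
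$t\in[L_j,L_j+\Lambda^{-1}]$. As $\lambda$ runs over $B$, the point
$e^{i\lambda t}=e^{i\lambda L_j}e^{i\lambda(t-L_j)}$ stays in an arc of length
$\frac\pi3+1<\frac{2\pi}3$. Thus $|\int_Be^{i\lambda t}d\lambda|\ge|B|/2$ for
all $t\in U$. Since $m$ is positive,
\[
\frac{|B|^2}{4}\,m(U)
\le\int\Big|\int_Be^{i\lambda t}\,d\lambda\Big|^2dm(t)
=\int_B\int_B\widehat m(\lambda-\lambda')\,d\lambda\,d\lambda' .
\]
By the hypothesis and \eqref{energy}, the right-hand side is at most
$C|B|^2(a\Lambda^{-1/2}+b\Lambda^{-2/3})$. \qed

\section{The wave trace and the measure of geodesic loops}

\subsection{Preliminaries and notation}
Write $X=\Gamma\backslash M$, where $M$ is the universal cover. Fix a bounded
Borel set $F\subset M$ that meets each orbit of $\Gamma$ exactly once. For
$x,y\in M$ let $r=d(x,y)$. Along the unit speed geodesic from $x$ to $y$,
consider the Jacobi equation
\begin{equation}\label{jacobi}
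Y''+KY=0,
\end{equation}
and let $J(x,y)$ be the value at time $r$ of the solution with $Y(0)=0$,
$Y'(0)=1$. Since $K<0$, we have $J(x,y)\ge r$.

For $T\ge2$ define a positive measure $m_T$ on $\reals$ by
\begin{equation}\label{m}
\int f\,dm_T=\frac1T\sum_{\omega\in\Gamma}\int_F
f(r)\,\frac{\chi(r/T)}{\sqrt{J(x,\omega x)}}\,dx,
\qquad r=d(x,\omega x).
\end{equation}
Terms with $r\le T/2$ are understood to be zero. Balls in $M$ have at most
exponential area growth, so for each $x$ at most $e^{CT}$ elements $\omega$
satisfy $d(x,\omega x)\le3T$. In particular, $m_T(\reals)\le e^{CT}$.

\subsection{The Hadamard parametrix}\label{sec:hadamard}
Let $E(t,x,y)$ be the kernel of $\cos(t\sqrt\Delta)$ on $M$. It vanishes for
$r>|t|$. We use the following result of \cite{Be}; see also
\cite[Chapter 3]{Sog} and \cite[section 3]{Kee}. For a sufficiently large fixed
integer $l_0$, and for all $t\ge1$ and $x,y\in M$,
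\begin{equation}\label{hadamard}
E(t,x,y)=\frac1{2\pi}\frac{\partial}{\partial t}\sum_{l=0}^{l_0}
w_l(x,y)\,(t^2-r^2)_+^{\,l-1/2}+\cE(t,x,y),
\end{equation}
where the derivative is taken in the sense of distributions, $\cE$ is $C^1$ in
$t$, and
\[
w_0=\sqrt{r/J},\qquad |w_l|\le Ce^{Cr},\qquad
|\cE|+|\partial_t\cE|\le Ce^{Ct}.
\]

\begin{lemma}\label{kernel}
Let $c_0=e^{-i\pi/4}/\sqrt{8\pi}$. For $T\ge2$ and $\lambda\ge1$,
\[
k(\lambda,T)=c_0\,\lambda^{1/2}\,\widehat m_T(\lambda)
+O(e^{CT}\lambda^{-1/2}).
\]
\end{lemma}

\noindent{\bf Proof.}
The wave kernel of $X$ is $\sum_\omega E(t,x,\omega y)$. Taking the trace, we
get
\[
k(\lambda,T)=\frac1T\int_F\sum_{\omega\in\Gamma}
\int\chi(t/T)e^{i\lambda t}E(t,x,\omega x)\,dt\,dx .
\]
Only the terms with $d(x,\omega x)\le3T$ contribute, and there are at most
$e^{CT}$ of them. It is therefore enough to show that, for $r\le3T$,
\begin{equation}\label{pointwise}
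\int\chi(t/T)e^{i\lambda t}E(t,x,y)\,dt
=c_0\lambda^{1/2}\frac{\chi(r/T)}{\sqrt{J(x,y)}}\,e^{i\lambda r}
+O(e^{CT}\lambda^{-1/2}).
\end{equation}

Insert \eqref{hadamard} and integrate by parts once. The remainder $\cE$
contributes $O(e^{CT}\lambda^{-1})$. After the substitution $t=r+v^2$, the
$l$-th term contributes
\[
-\frac{w_l\,e^{i\lambda r}}{2\pi}\int_\reals
\Big(i\lambda\chi(t/T)+\frac{\chi'(t/T)}{T}\Big)
(t+r)^{l-1/2}\,v^{2l}\,e^{i\lambda v^2}\,dv .
\]
Now use the Fresnel formula
\[
\int_\reals g(v)e^{i\lambda v^2}dv
=e^{i\pi/4}\sqrt{\pi/\lambda}\;g(0)+O\big(\lambda^{-3/2}\|g\|_{H^3}\big),
\qquad g\in C_0^\infty(\reals),
\]
which follows from Plancherel's theorem. On the support of our integrands we
have $1\le t+r\le6T$ and $v^2\le3T$, so the Sobolev norms involved are bounded
by a power of $T$. The part with $l=0$ that contains $i\lambda\chi$ yields the
main term of \eqref{pointwise}. Every other part either lacks the factor
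$\lambda$ or vanishes at $v=0$, and so is $O(e^{CT}\lambda^{-1/2})$. \qed

\subsection{Loops near a closed geodesic}

\begin{lemma}\label{mass}
There is a constant $C_1$ with the following property. Let $T\ge2$ and
$0<\delta\le e^{-C_1T}$, and let $\gamma_1,\dots,\gamma_n$ be distinct closed
geodesics with lengths $L_1,\dots,L_n\in[T,2T]$. Then
\[
m_T\Big(\bigcup_{j=1}^n\,[L_j,L_j+\delta]\Big)
\ge c\,\sqrt\delta\,\sum_{j=1}^n\mu_{\gamma_j}^{-1/2}.
\]
\end{lemma}

\noindent{\bf Proof.}
Consider first one closed geodesic $\gamma$ of length $L\in[T,2T]$. Choose a
lift of $\gamma$ to $M$, which we call the axis, and let $\omega\in\Gamma$
translate the axis by $L$. Let $x$ be a point at distance $u\le1$ from the
axis, let $p$ be its projection to the axis, and put $r=d(x,\omega x)$. We
claim that
\begin{equation}\label{claim}
L\le r\le L+C_2u^2,\qquad
J(x,\omega x)\le\frac{\mu_\gamma}{K_2}+e^{CT}u,
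\end{equation}
with a constant $C_2\ge1$ depending only on $X$.

\smallskip
{\it The length.} Projection to the axis does not increase distances, so
$r\ge L$. Let $q$ be the midpoint of the segment $[p,\omega p]$. The triangle
$xpq$ has a right angle at $p$, and comparison with constant curvature
$-K_1^2$ gives
\[
\cosh(K_1d(x,q))\le\cosh(K_1u)\cosh(K_1L/2).
\]
Take logarithms. We have $\ln\cosh(K_1u)\le K_1^2u^2/2$ and $L/2\ge1$, and the
derivative of $\ln\cosh$ is bounded away from zero on $[K_1,\infty)$. Hence
$d(x,q)\le L/2+Cu^2$. The same bound holds for $d(\omega x,q)$, and adding the
two gives $r\le L+C_2u^2$.

\smallskip
{\it The amplitude.} Let $\beta_0$ and $\beta_1$ be the unit speed geodesics
from $p$ to $\omega p$ and from $x$ to $\omega x$. Let $Y_0$ and $Y_1$ be the
solutions of \eqref{jacobi} along them with initial data $(0,1)$. Let $Y^u$ be
the unstable solution along $\beta_0$, normalized by $Y^u(0)=1$. It satisfies
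$Y^u(L)=\mu_\gamma$ and $(Y^u)'(0)\ge K_2$. The solution $Y^u/K_2-Y_0$ starts
with a positive value and a nonnegative derivative. Since $K<0$, it stays
positive, so $Y_0(L)\le\mu_\gamma/K_2$.

By convexity of the distance, $d(\beta_0(t),\beta_1(tr/L))\le u$ for
$0\le t\le L$. Since $r-L\le2u$, it follows that
$d(\beta_0(t),\beta_1(t))\le3u$. The coefficients of the two Jacobi equations
therefore differ by $O(u)$ on $[0,L]$. Gronwall's inequality gives
$|Y_1(L)-Y_0(L)|\le e^{CT}u$, and also $|Y_1'|\le e^{CT}$ on $[0,r]$. Thus
$J(x,\omega x)=Y_1(r)\le Y_0(L)+e^{CT}u$, and \eqref{claim} is proved.

\smallskip
{\it The strips.} Let $D$ be the set of points within distance
$\sqrt{\delta/C_2}$ of the axis whose projections lie in a fixed half-open
segment of length $L$. In Fermi coordinates the area density is at least $1$,
because $K<0$. Hence $D$ has area at least $cT\sqrt\delta$. If $C_1$ is large
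enough, \eqref{claim} shows that at every point of $D$ we have
$r\in[L,L+\delta]$, $\chi(r/T)=1$ and $J(x,\omega x)\le C\mu_\gamma$. Therefore
\begin{equation}\label{strip}
\frac1T\int_D\frac{\chi(r/T)}{\sqrt{J(x,\omega x)}}\,dx
\ge c\,\sqrt\delta\,\mu_\gamma^{-1/2}.
\end{equation}

Carry out this construction for each $\gamma_j$, obtaining $\omega_j$ and
$D_j$. Given $x\in D_j$, let $g\in\Gamma$ be the element with $gx\in F$, and
send $(x,\omega_j)$ to $(gx,g\omega_jg^{-1})\in F\times\Gamma$. This map
preserves $r$, $J$ and the area element. It is also injective on
$\bigcup_jD_j\times\{\omega_j\}$. Indeed, the $\omega_j$ are pairwise
non-conjugate, since the $\gamma_j$ are distinct. The centralizer of $\omega_j$
consists of its powers, since $\gamma_j$ is primitive, and no nontrivial power
takes a point of $D_j$ into $D_j$.

The integrals \eqref{strip} for $j=1,\dots,n$ thus occur as disjoint parts of
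\eqref{m}, with $f$ the indicator function of $\bigcup_j[L_j,L_j+\delta]$. The
rest of \eqref{m} is nonnegative, and the lemma follows. \qed

\begin{remark}
The intervals $[L_j,L_j+\delta]$ may overlap or coincide, and the strips may
overlap on $X$. Neither gaps in the length spectrum nor the separation of
periodic orbits play any role.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Proposition \ref{key}}
Lemmas \ref{spectral} and \ref{kernel} imply that, for $\lambda\ge1$,
\[
|\widehat m_T(\lambda)|\le
C R^*(2|\lambda|)\,|\lambda|^{-1/2}+e^{CT}|\lambda|^{-2/3}.
\]
The same bound holds for $0<\lambda<1$ because $m_T(\reals)\le e^{CT}$, and for
$\lambda<0$ by complex conjugation. So Lemma \ref{box} applies to $m_T$ and the
lengths of $\gamma_1,\dots,\gamma_n$, with $a=CR^*(e^{10n})$ and $b=e^{CT}$.
Let $\Lambda\ge e^n\ge e^{C_0T}$ be the number it provides. If $C_0\ge C_1$, we
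may take $\delta=\Lambda^{-1}$ in Lemma \ref{mass}. Comparing the two lemmas
and multiplying by $\Lambda^{1/2}$, we obtain
\[
c\sum_{j=1}^n\mu_{\gamma_j}^{-1/2}
\le C\big(a+b\Lambda^{-1/6}\big)
\le C\big(R^*(e^{10n})+e^{CT-C_0T/6}\big).
\]
For large $C_0$ the last term is at most $1$, and $1\le R^*(e^{10n})$. \qed

\subsection{Choice of the closed geodesics}
Apply \eqref{parry} to $f=\kappa-\cH$, where $\kappa>\max|\cH|$ is a constant.
Since $P(f)=\kappa$, we get
\[
\sum_{L_\gamma\le t}L_\gamma\,e^{\kappa L_\gamma}\mu_\gamma^{-1}
\sim\frac{e^{\kappa t}}{\kappa}.
\]
Subtracting the same relation at $t-1$ shows that
$\sum_{t-1<L_\gamma\le t}L_\gamma\,\mu_\gamma^{-1}\ge c$ for all large $t$. Let
$T$ be a large integer. Summing over $t=T+1,\dots,2T$ and using
$L_\gamma\le2T$, we obtain
\begin{equation}\label{sumrule}
\sum_{T<L_\gamma\le2T}\mu_\gamma^{-1}\ge c .
\end{equation}
This is a weak form of the sum rule of Hannay and Ozorio de Almeida \cite{HO}.

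Group the geodesics in \eqref{sumrule} according to the integer $s$ for which
$e^{s-1}<\mu_\gamma\le e^s$. By \eqref{mu} there are at most $CT$ groups, and
$s\ge K_2T$ in each of them. One group, say $\gamma_1,\dots,\gamma_n$,
contributes at least $c/T$ to \eqref{sumrule}, and for this group
\[
ne^{-s}\ge c/T .
\]
In particular $n\ge ce^{K_2T}/T$. So $n\to\infty$ as $T\to\infty$, and for
large $T$ we have both $n\ge C_0T$ and $T\le C\ln n$. Proposition \ref{key} now
gives
\[
C R^*(e^{10n})\ge\sum_{j=1}^n\mu_{\gamma_j}^{-1/2}\ge ne^{-s/2}
\ge c\sqrt{\frac nT}\ge c\sqrt{\frac{n}{\ln n}} .
\]

Put $\psi(\lambda)=\sqrt{\ln\lambda/\ln\ln\lambda}$. We have shown that
$R^*(\lambda)\ge c\,\psi(\lambda)$ along an unbounded sequence of values
$\lambda=e^{10n}$. Since $\psi$ eventually increases to infinity, $R=o(\psi)$
would imply $R^*=o(\psi)$, which is impossible. This proves \eqref{bound}, and
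with it \eqref{jpt}. \qed

\end{document}
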